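\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\D}{\mathcal D}

\title{Inconsistency of random forests via aggregation of product fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breiman's random forests are known to be consistent under structural assumptions on the regression function, such as additivity, when the number of observations per leaf tends to infinity. We show that such assumptions cannot be dropped. In every dimension $d\ge3$, and for every diverging sequence of leaf sizes, there is a continuous regression function for which the forest is inconsistent, although the covariates are uniform on the cube. This holds for the empirical CART splitting rule, for any number of candidate directions and of trees, with bootstrap or subsampling, and with Gaussian noise or no noise. If the leaf sizes exceed a fixed power of the logarithm of the sample size, one explicit function works along the whole sequence. For slower leaf sizes, the example is an aggregation of products of one-dimensional $\pm1$-valued sequences whose persistence lengths are coupled by a power law. Trees grown down to leaves of bounded size are not covered.
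\end{abstract}

\section{Introduction and main results}

Random forests \cite{Breiman} are among the most widely used methods of nonparametric regression. A forest averages trees that are grown greedily by the CART rule \cite{CART}: each cell is cut, along one of a few randomly proposed coordinates, where the empirical variance of the responses decreases most. Since the partition depends on the responses, the classical consistency theorems for local averaging do not apply directly. Whether the method is consistent has long been a central question of its theory; see the survey \cite{BS}.

The positive results are of two kinds. Those of the first kind constrain the algorithm, typically by requiring every split to be balanced \cite{Meinshausen,WA}. Those of the second kind keep the algorithm and constrain the regression function. Scornet, Biau and Vert \cite{SBV} proved consistency for continuous additive functions with uniform covariates and Gaussian noise, provided that a tree built on $a$ observations has a diverging number $o(a/(\log a)^9)$ of leaves. Klusowski and Tian \cite{KT} treated additive models of growing dimension. Chi, Vossler, Fan and Lv \cite{CVFL} obtained rates under the condition that, in every cell, some split removes a fixed fraction of the variance. See \cite{BHMM,EM,MW} for further classes of functions.

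Much less is known in the negative direction. The closest work is by Biau, Devroye and Lugosi \cite{BDL}. They gave a planar classification problem, supported on three squares, in which infinitely many stripes divert all the cuts from a checkerboard. That argument concerns cuts computed from the true distribution, and they left open what happens for cuts computed from data. The distinction matters: a finite sample reveals only finitely many stripes, and afterwards cuts driven by noise may uncover the checkerboard. Other negative results concern the variance of fully grown trees without subsampling \cite{BDL}, forests built without the responses \cite{TGL}, errors at particular points \cite{CKT}, or the sample size needed in high dimension \cite{TKB}. To our knowledge, the following question has remained open.

\begin{quote}
\emph{With uniform covariates in a fixed dimension, can one let the leaf size diverge in such a way that Breiman's forest is consistent for every continuous regression function?}
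\end{quote}

We show that the answer is no for all $d\ge3$. The construction rests on an idea of Shen and Wang \cite{SW}, introduced for limit theorems for long-range dependent random fields: multiply two one-dimensional $\pm1$-valued sequences, couple their persistence parameters, and aggregate. The average of such a product over a strip is negligible until the strip is about as thin as one run of the second factor. From then on, the first factor is visible to the splitting rule. The coupling therefore lets us prescribe what a tree sees in one direction according to how far it has progressed in another.

We recall the algorithm in Section~\ref{sec:forest} and describe the regression functions in Section~\ref{sec:model}. The theorems are stated in Section~\ref{sec:main}.

\subsection{Breiman's forests}\label{sec:forest}

Throughout, $d\ge3$ is fixed, $X$ is uniform on $[0,1]^d$, and
\begin{equation}\label{eq:model}
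Y=f(X)+\xi,\qquad \E(\xi\mid X)=0,\qquad \E\big(e^{|\xi|/b}\mid X\big)\le2
\end{equation}
for some $b\in(0,\infty)$. Gaussian noise, bounded noise and $\xi=0$ are included. The data are $n$ independent copies of $(X,Y)$, independent of $(X,Y)$ itself.

A tree is built on a subsample of $a_n\le n$ observations, drawn with or without replacement and counted with multiplicity. A \emph{cell} is an axis-parallel box $C\subset[0,1]^d$. We write $|C|$ for its volume, $\#C$ for the number of subsample points in it, and $\bar Y_C$ for the mean of their responses, which is $0$ if $\#C=0$. A \emph{split} $(j,u)$, with $u$ interior to the $j$-th side of $C$, divides $C$ into $C^-=C\cap\{x_j\le u\}$ and $C^+=C\setminus C^-$. Put
\[
\hat\Delta(C;j,u):=\sqrt{\hat\lambda(1-\hat\lambda)}\,\big|\bar Y_{C^-}-\bar Y_{C^+}\big|,\qquad \hat\lambda:=\#C^-/\#C,
\]
with $\hat\Delta=0$ if a child is empty. Then $\hat\Delta^2$ is the decrease of the empirical variance.

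Starting from $[0,1]^d$, each cell receives an independent uniform subset $\D\subset\{1,\dots,d\}$ of size $\mathtt{mtry}\in\{1,\dots,d\}$. It is then divided by a split that maximizes $\hat\Delta$ subject to $j\in\D$. Ties, including the position of $u$ between two data points, are broken by any measurable rule, possibly randomized, that uses only the subsample, the cell and $\D$. This defines an infinite binary tree. The tree actually used is any measurably chosen finite subtree with the same root that satisfies one of the following conditions, for a given number $k_n\in[1,a_n]$:
\begin{enumerate}[(i)]
\item every cell that is split contains more than $k_n$ subsample points;
\item there are at most $a_n/k_n$ leaves.
\end{enumerate}
Condition (i) is the usual node-size rule. Condition (ii) covers a bound on the number of leaves, as in \cite{SBV}, a bound on the depth, as in \cite{CVFL,KT}, and any pruning to that size. In both cases we call $k_n$ the \emph{leaf size}.

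The tree predicts $T(x):=\bar Y_C$, where $C$ is the leaf containing $x$. The forest $\hat f_n$ is the average of any number of such trees or, for the infinite forest, the conditional expectation of $T$ given the data. The number of trees and $\mathtt{mtry}$ may depend on $n$.

\subsection{An aggregated regression function}\label{sec:model}

Write $x=(x_1,\dots,x_{d-1},y)$. Fix $\kappa\in(0,1/2]$ and a continuous function $\psi$ of $(x_1,\dots,x_{d-1})$, with $|\psi|\le1$, such that
\begin{equation}\label{eq:psi}
\psi=0\ \text{ outside }[\kappa,1]^{d-1},\qquad \int\psi\prod_{i<d,\ i\ne j}dx_i=0\ \text{ for all }j<d\text{ and all }x_j.
\end{equation}
An example is $\prod_{j<d}h(x_j)$, where $h$ is continuous, $|h|\le 1$, $h=0$ on $[0,\kappa]$ and $\int h=0$. This is the signal that the forest will miss. We perturb it into
\begin{equation}\label{eq:F}
F_{g,\Psi}(x):=\psi(x_1,\dots,x_{d-1})+g(y)+\sum_{j<d}\frac{\partial}{\partial x_j}\big[(1-x_j)\Psi(x_j,y)\big].
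\end{equation}
Here $g$ and $\Psi$ are bounded Borel functions, and $\Psi$ is Lipschitz in its first variable, uniformly in the second. The function $g$ makes the cells shrink quickly in the last direction. The function $\Psi$ keeps the cuts in the other directions away from the support of $\psi$.

To choose $g$ and $\Psi$, recall that Enriquez \cite{Enriquez} obtained fractional Brownian motion by aggregating $\pm1$-valued sequences with a wide range of persistence. Shen and Wang \cite{SW} aggregated products of two such sequences, with tail-dependent persistence parameters that are powers of a common radial variable. We use the sequences with constant run length $2^{-i}$,
\[
s_i(t):=\operatorname{sign}\cos(2^i\pi t),\qquad i\in\Z,\ t\in\R,
\]
and distinguish two cases.
\begin{enumerate}[(a)]
\item \emph{Uncoupled persistence.} The function $g$ is an aggregation of one-dimensional waves, and $\Psi$ does not depend on $y$. This suffices when $k_n$ is not too small.
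\item \emph{Coupled persistence.} On a short interval of values of $u$, the derivative $\partial_u\Psi(u,y)$ is the aggregated field
\begin{equation}\label{eq:field}
\mathfrak X(u,y):=\sum_{q\ge q_0}q^{-2}\,s_q(u)\,s_{N-40q}(y),
\end{equation}
where $2^N$ is comparable to the subsample size. In terms of the radial variable $r=2^q$, the two run lengths are $r^{-1}$ and $2^{-N}r^{40}$.
\end{enumerate}

\subsection{Main results}\label{sec:main}

In both theorems, $\psi$ is any function as in \eqref{eq:psi}, and $\varepsilon\in(0,1)$ is arbitrary. We start with the uncoupled case.

\begin{Thm}\label{thm:1}
There is a continuous function $f$ on $[0,1]^d$, with $\|f-\psi\|_\infty\le\varepsilon$, that has the following property. For every noise as in \eqref{eq:model}, and every sequence of forests with $a_n\to\infty$ and $k_n\ge(\log a_n)^{1000}$,
\[
\liminf_{n\to\infty}\E\big|\hat f_n(X)-f(X)\big|\ge\|\psi\|_1-2\varepsilon.
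\]
\end{Thm}

The function is written out in \eqref{eq:uncoupled}, and we have not tried to optimize the exponent. Coupled persistence removes the growth condition and answers the question above.

\begin{Thm}\label{thm:2}
Let $k_n\le a_n\le n$ be any sequences with $k_n\to\infty$. There is a continuous function $f$ on $[0,1]^d$, with $\|f-\psi\|_\infty\le\varepsilon$, that has the following property. For every noise as in \eqref{eq:model}, and every sequence of forests with subsample sizes $a_n$ and leaf sizes $k_n$,
\[
\limsup_{n\to\infty}\E\big|\hat f_n(X)-f(X)\big|\ge\|\psi\|_1-2\varepsilon.
\]
\end{Thm}

In particular, the mean squared error does not tend to zero when $2\varepsilon<\|\psi\|_1$. The estimator that is identically zero has error $\|f\|_1\le\|\psi\|_1+\varepsilon$. So, at the sample sizes concerned, the forest does essentially no better than ignoring the data.

\subsection{Discussions}

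We add some comments on the construction and its scope.

\begin{Rem}
Here is an informal reason for the coupling; it is not used in the proofs. A wave with run length $w$ attracts the cut to within about $w$ of the end of the cell. It can be detected only if the cell contains more than $1/w$ points. A branch makes at least of the order of $\log(a_n/k_n)$ cuts, so a single run length cannot serve when $k_n$ grows slowly. With \eqref{eq:field}, a cell with $m$ points sees only run lengths below a small negative power of $m$. These are summable over the dyadic values of $m\ge k_n$, uniformly in $a_n$.
\end{Rem}

\begin{Rem}
From \cite{SW} we take the product form, the power-law coupling and the aggregation, but none of the limit theorems. Our runs are deterministic, and the exponents of the two run lengths have opposite signs. The idea of shielding a checkerboard by stripes is from \cite{BDL}. The preference of CART for cuts near the ends of a cell is classical \cite{CART,Ishwaran}, and unbalanced cuts for oscillating signals are studied in \cite{Klusowski}.
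\end{Rem}

\begin{Rem}
The theorems also apply to the estimation of class probabilities with the Gini index. If $Y'\in\{0,1\}$ and $\Prob(Y'=1\mid X)=1/2+f(X)/4$, then $Y=4Y'-2$ satisfies \eqref{eq:model}, and the decrease of the Gini index is a constant multiple of $\hat\Delta^2$.
\end{Rem}

\begin{Rem}
Our results do not cover bounded leaf sizes, which are the default in most software. Nor do they cover $d=2$, or variants that restrict the search to splits with large children. The statements are asymptotic, and the sample sizes produced by the proofs are far beyond practical ones.
\end{Rem}

Section~\ref{sec:1} contains a general criterion for inconsistency and the proof of Theorem~\ref{thm:1}. Section~\ref{sec:2} contains the proof of Theorem~\ref{thm:2}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

We first reduce both theorems to two deterministic estimates. We drop the index $n$ from $a_n$ and $k_n$, and set
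\[
N:=\lfloor\log_2a\rfloor,\qquad \mu_0:=\lfloor\tfrac12\log_2k\rfloor,\qquad \eta_\mu:=2^{-\mu/12}.
\]
The letter $K$ denotes constants that depend only on $d$ and $b$. The last side of a cell is denoted by $J$. The \emph{level} of the cell is the integer $\mu\le N$ such that
\[
2^{\mu-N-1}<|J|\le2^{\mu-N}.
\]
For a bounded Borel function $F$, let $\bar F_C$ be its mean over $C$, and put
\[
\Delta_F(C;j,u):=\sqrt{\lambda(1-\lambda)}\,\big|\bar F_{C^-}-\bar F_{C^+}\big|,\qquad\lambda:=|C^-|/|C|.
\]
Write $\Delta^*_F(C;j):=\sup_u\Delta_F(C;j,u)$.

Let $\rho:[0,1]\to[0,1]$ be nondecreasing, with $\rho(0)=0$ and $\rho(\kappa)=1$. A cell is \emph{admissible} if, for each $j<d$, its $j$-th side has endpoints $\alpha_j$ and $1$, with $\rho(\alpha_j)\le1/2$. Then $\alpha_j<\kappa$, so an admissible cell of level $\mu$ satisfies
\begin{equation}\label{eq:adm}
\bar\psi_C=0,\qquad 2^{\mu-N-d}\le|C|\le2^{\mu-N}.
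\end{equation}

We call $F$ an \emph{$(N,\mu_0)$-decoy} if there are such a function $\rho$ and numbers $\gamma_\mu\in[\eta_\mu,1]$, $\delta_\mu\ge0$ for which every admissible cell $C$ of level $\mu\in[\mu_0,N]$ has the following two properties.
\begin{enumerate}
\item[(A)] $\Delta_F^*(C;d)\ge2\gamma_\mu$.
\item[(B)] If $j<d$ and $\Delta_F(C;j,u)\ge\Delta_F^*(C;j)-\eta_\mu$, then $\rho(u)\le\rho(\alpha_j)+\delta_\mu$.
\end{enumerate}
The \emph{cost} of the decoy is
\[
\mathfrak c:=\sum_{\mu=\mu_0}^N\mu^2\delta_\mu\gamma_\mu^{-2}.
\]

\begin{Prop}\label{prop:criterion}
Let $F$ be an $(N,\mu_0)$-decoy of cost $\mathfrak c$ with $\|F-\psi\|_\infty\le\varepsilon<1$. If $\|f\|_\infty\le2$ and $\|f-F\|_1\le1/a$, then
\[
\E\big|\hat f_n(X)-f(X)\big|\ge\|\psi\|_1-2\varepsilon-K\big(\mathfrak c+k^{-1/50}\big).
\]
\end{Prop}

For the proof we must compare $\hat\Delta$ with $\Delta_F$ on cells that depend on the data. A bound uniform over all cells would lose a factor $\log a$, which we cannot afford. We therefore consider only the cells that contain a given point $x$, with last coordinate $y$. Those of level at most $\mu$ lie in the strip
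\[
B_\mu:=[0,1]^{d-1}\times\big([y-2^{\mu-N},y+2^{\mu-N}]\cap[0,1]\big).
\]
Let $M_\mu$ be the largest absolute response of a subsample point in $B_\mu$, and $0$ if there is none.

\begin{Lem}\label{lem:sampling}
Let $f$ and $F$ be as in Proposition~\ref{prop:criterion}, and fix $x$. For each $\mu\le N$ larger than a constant depending only on $d$ and $b$, there is an event $G_\mu$, determined by the subsample, with the following properties. First,
\begin{equation}\label{eq:G}
\Prob(G_\mu^c)\le K2^{-\mu/10},\qquad \E M_\mu^2\le K\mu^2.
\end{equation}
Second, on $G_\mu$ we have $M_\mu\le\mu^2$, and every admissible cell $C\ni x$ of level $\mu$ satisfies
\begin{equation}\label{eq:close}
\#C\le2^{\mu+2},\qquad|\bar Y_C-\bar F_C|\le\eta_\mu,\qquad\sup_{j,u}\big|\hat\Delta(C;j,u)-\Delta_F(C;j,u)\big|\le\eta_\mu/2.
\end{equation}
\end{Lem}

\begin{proof}
We use the maximal inequality for Vapnik--Chervonenkis classes \cite[Theorems 2.6.7 and 2.14.1]{VW} in the following form. If $(X_i,Y_i)$, $i\le a$, are i.i.d.\ with an arbitrary law and $h$ is square integrable, then
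\begin{equation}\label{eq:VC}
\E\sup_R\Big|\sum_{i\le a}\Big(h(X_i,Y_i)\ind_R(X_i)-\E\big[h(X_1,Y_1)\ind_R(X_1)\big]\Big)\Big|\le K\big(a\,\E h(X_1,Y_1)^2\big)^{1/2},
\end{equation}
where $R$ ranges over the boxes of $\R^d$. Put
\[
Z_\mu:=\sup_{R\subset B_\mu}\Big(\big|\#R-a|R|\big|+\Big|\#R\cdot\bar Y_R-a\int_RF\Big|\Big).
\]
Note that $a|B_\mu|\le2^{\mu+2}$ and $a\int|f-F|\le1$. For sampling without replacement, the subsample is i.i.d. Then \eqref{eq:VC}, with $h=\ind_{B_\mu}(X)$ and $h=Y\ind_{B_\mu}(X)$, gives $\E Z_\mu\le K2^{\mu/2}$. For sampling with replacement, apply \eqref{eq:VC} once conditionally on the data, and once to the data themselves, with a factor $a/n$ in front. Since $a\le n$, Jensen's inequality gives the same bound.

In either case each subsample point has the law of $(X,Y)$. A union bound gives
\[
\Prob(M_\mu>t)\le2^{\mu+3}e^{-(t-2)/b}.
\]
Hence \eqref{eq:G} holds with $G_\mu:=\{Z_\mu\le2^{3\mu/5},\ M_\mu\le\mu^2\}$.

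Assume now that $G_\mu$ holds. By \eqref{eq:adm}, $2^{\mu-d}\le a|C|\le2^{\mu+1}$, which gives the bound on $\#C$. Put $\sigma:=2^{-\mu/5}$, so that $Z_\mu\le K\sigma^2a|C|$. For any split it follows that $|\hat\lambda-\lambda|\le K\sigma^2$. It also follows that $|\bar Y_R-\bar F_R|\le K\sigma$ for every box $R\subset C$ with $|R|\ge\sigma|C|$, and in particular for $R=C$.

If $\sigma\le\lambda\le1-\sigma$, these bounds give $|\hat\Delta-\Delta_F|\le K\sigma$. Otherwise $\Delta_F\le4\sqrt\sigma$ and $\hat\Delta\le2\mu^2\sqrt{2\sigma}$. In both cases the difference is at most $K\mu^22^{-\mu/10}$, which is below $\eta_\mu/2$ for large $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We may assume that $k$ is large, since otherwise the claim holds after increasing $K$. Let $Q:=[\kappa,1]^{d-1}\times[0,1]$. We shall prove that a single tree satisfies
\begin{equation}\label{eq:tree}
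\E\big[(|T(X)|-\varepsilon)_+\ind_Q(X)\big]\le K\big(\mathfrak c+k^{-1/50}\big).
\end{equation}
By convexity the same bound then holds for $\hat f_n$. This implies the proposition, because $\psi$ vanishes outside $Q$ and $\|f-\psi\|_1\le\varepsilon+1/k$.

Fix $x\in Q$. Let $C_0\supset C_1\supset\cdots$ be the cells of the infinite tree that contain $x$. Let $\mu(t)$ be the level of $C_t$, which is nonincreasing in $t$, and let $\D_t$ be its set of candidate directions. Call $C_t$ \emph{regular} if it is admissible, $\mu(t)\ge\mu_0$, and $G_{\mu(t)}$ holds. Let $\tau$ be the first $t$ for which $C_t$ is not regular.

Let $t<\tau$, and let $(j,u)$ be the split of $C_t$. By \eqref{eq:close},
\[
\Delta_F(C_t;j,u)\ge\max_{i\in\D_t}\Delta_F^*(C_t;i)-\eta_{\mu(t)}.
\]
This has two consequences. First, if $j<d$, then (B) gives $\rho(u)\le\rho(\alpha_j)+\delta_{\mu(t)}$. If moreover $\rho(u)\le1/2$, then $u<\kappa\le x_j$, so that $C_{t+1}=C_t^+$ is admissible. A split with $j=d$ always preserves admissibility. By induction on $t$, when $\tau$ is finite,
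\begin{equation}\label{eq:budget}
C_\tau\text{ is admissible unless }\sum_{t<\tau}\delta_{\mu(t)}>\frac12.
\end{equation}
Second, if $d\in\D_t$, then (A) gives $\Delta_F(C_t;j,u)\ge\gamma_{\mu(t)}$. Since $\Delta_F\le4\sqrt{\lambda(1-\lambda)}$,
\begin{equation}\label{eq:balance}
\text{both children of }C_t\text{ have volume at least }\gamma_{\mu(t)}^2|C_t|/16\quad\text{if }d\in\D_t.
\end{equation}

By \eqref{eq:adm} and \eqref{eq:balance}, for each $\mu$ there are at most $1+16d\gamma_\mu^{-2}$ times $t<\tau$ with $\mu(t)=\mu$ and $d\in\D_t$. The event $\{t<\tau,\ \mu(t)=\mu\}$ depends only on the subsample and on the randomness used at $C_0,\dots,C_{t-1}$. It is therefore independent of $\D_t$, and $\Prob(d\in\D_t)\ge1/d$. Hence
\[
\sum_{t\ge0}\Prob\big(t<\tau,\ \mu(t)=\mu\big)\le K\gamma_\mu^{-2}.
\]
In particular $\tau<\infty$ almost surely, and
\begin{equation}\label{eq:W}
W:=\sum_{t<\tau}\mu(t)^2\delta_{\mu(t)}\quad\text{satisfies}\quad\E W\le K\mathfrak c.
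\end{equation}

Let $C_\zeta$ be the leaf containing $x$. We bound the contribution to \eqref{eq:tree} of four cases.

\emph{Case 1: $\zeta<\tau$.} By \eqref{eq:adm} and \eqref{eq:close}, $|T(x)|\le\varepsilon+\eta_{\mu_0}\le\varepsilon+2k^{-1/24}$.

\emph{Case 2: $\zeta\ge\tau$ and $C_\tau$ is not admissible.} Then $\tau\ge1$, and the leaf lies in the regular cell $C_{\tau-1}$. By \eqref{eq:budget}, $|T(x)|\le\mu(\tau-1)^2\le2W$. By \eqref{eq:W} the contribution is at most $K\mathfrak c$.

\emph{Case 3: $\zeta\ge\tau$, $\mu(\tau)\ge\mu_0$ and $G_{\mu(\tau)}$ fails.} Then $|T(x)|\le\sum_{\mu=\mu_0}^NM_\mu\ind_{G_\mu^c}$. By \eqref{eq:G} and the Cauchy--Schwarz inequality, the contribution is at most $K\mu_02^{-\mu_0/20}\le Kk^{-1/50}$.

\emph{Case 4: $\zeta\ge\tau$ and $\mu(\tau)<\mu_0$.} Then $\tau\ge1$, and $C_{\tau-1}$ was split in direction $d$. Write $\mu=\mu(\tau-1)$. From \eqref{eq:balance} and $\gamma_\mu\ge\eta_\mu$ we get $2^{\mu_0}\ge2^{5\mu/6-4}$. So \eqref{eq:close} gives $\#C_{\tau-1}\le Kk^{3/5}\le k$, and the case cannot occur under condition (i).

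Under condition (ii), note that the leaf has volume at most $2^{\mu_0-N}\le2\sqrt k/a$. Such leaves have total volume at most $2k^{-1/2}$, which bounds the probability of this case at $x=X$. Moreover $|T(x)|\le M_{\mu_0}$. By the Cauchy--Schwarz inequality, the contribution is at most $K\mu_0k^{-1/4}$.

The four bounds together prove \eqref{eq:tree}.
\end{proof}

It remains to construct decoys. For an interval $D$ with left half $D^-$ and right half $D^+$, write
\[
\langle h\rangle_D:=\int_{D^-}h-\int_{D^+}h.
\]
If $h$ is $L$-Lipschitz, then $|\langle h\rangle_D|\le L|D|^2/4$.

\begin{Lem}\label{lem:formula}
Let $F=F_{g,\Psi}$, and let $C$ be an admissible cell.
\begin{enumerate}[(a)]
\item Put $m(y):=g(y)-\sum_{j<d}\Psi(\alpha_j,y)$. For every interval $D\subset J$,
\[
\Delta_F^*(C;d)\ge\frac{|\langle m\rangle_D|}{2|J|}.
\]
\item Put $\Psi_J(u):=|J|^{-1}\int_J\Psi(u,y)\,dy$. For $j<d$ and $u\in(\alpha_j,1)$,
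\[
\Delta_F(C;j,u)=\big|\Psi_J(u)-\Psi_J(\alpha_j)\big|\,w(u),\qquad w(u):=\sqrt{\frac{1-u}{u-\alpha_j}}.
\]
Moreover, $w(v)\ge1$ for $v\le1/2$, and $w(u)\le(1-\ell)w(v)$ whenever $u-v\ge\ell$ and $0\le\ell\le1/2$.
\end{enumerate}
\end{Lem}

\begin{proof}
The mean of $\partial_v[(1-v)\Psi(v,y)]$ over $v\in[u,1]$ is $-\Psi(u,y)$. By \eqref{eq:psi}, $m(y)$ is therefore the mean of $F$ over the section of $C$ at height $y$. The function $H(u):=\int_{\inf J}^u(m-\bar F_C)$ satisfies
\[
|H(u)|=|J|\sqrt{\lambda(1-\lambda)}\,\Delta_F(C;d,u)\le\tfrac12|J|\,\Delta_F^*(C;d).
\]
Since $|\langle m\rangle_D|\le4\sup_J|H|$, part (a) follows.

For a split with $j<d$, \eqref{eq:psi} shows that $\psi$ has mean zero on both $C$ and $C^+$. Hence $\bar F_{C^+}-\bar F_C=\Psi_J(\alpha_j)-\Psi_J(u)$. The formula in (b) follows because $\bar F_{C^+}-\bar F_C=\lambda(\bar F_{C^+}-\bar F_{C^-})$. The first property of $w$ is clear. The second follows from $(\log w)'\le-2$ and $e^{-2\ell}\le1-\ell$.
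\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $u_i:=\kappa(1-1/i)$ for $i\ge1$. For $\theta\in(0,1)$, define
\begin{equation}\label{eq:uncoupled}
g(y):=\theta\sum_{q\ge1}\frac{\cos(64^q\pi y)}{q^2},\qquad
\Psi(u):=\frac\theta{i^3}\sin^2\Big(\pi\frac{u-u_i}{u_{i+1}-u_i}\Big)\ \text{ on }[u_i,u_{i+1}],
\end{equation}
and $\Psi:=0$ on $[\kappa,1]$. The function $\Psi$ is continuously differentiable, so $f:=F_{g,\Psi}$ is continuous. Choose $\theta$ so small that $\|f-\psi\|_\infty\le\varepsilon$. We show that $f$ is a decoy for all large $n$. The assumption on $k_n$ gives $\eta_{\mu_0}=O(N^{-41})$.

Let $\iota(u):=\min\{i:u<u_i\}$, with $\iota(u)=\infty$ for $u\ge\kappa$, and put
\[
\rho(u):=\min\{1,\,(\iota(u)-2)N^{-8}\}.
\]
Let $C$ be admissible, of level $\mu\ge\mu_0$.

To check (A), let $q\ge1$ be minimal with $64^{-q}\le|J|/2$. Then $q\le N$, and $J$ contains a dyadic interval $D$ of length $64^{-q}\ge|J|/128$. The $q$-th term of $g$ contributes $\pm2\theta|D|/(\pi q^2)$ to $\langle g\rangle_D$, and the later terms contribute zero. By the Lipschitz bound, the earlier terms contribute at most
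\[
\frac{\pi\theta|D|}4\sum_{l=1}^{q-1}\frac{64^{-l}}{(q-l)^2}\le\frac{\pi\theta|D|}{4q^2}\sum_{l\ge1}(l+1)^264^{-l}\le\frac{\theta|D|}{10q^2}.
\]
So $|\langle g\rangle_D|\ge\theta|D|/(2q^2)$. By Lemma~\ref{lem:formula}(a), property (A) holds with $\gamma_\mu:=\theta/(1024N^2)$, which exceeds $\eta_\mu$ for large $n$.

To check (B), fix $j<d$ and let $i:=\iota(\alpha_j)$, so that $2\le i\le N^8$. On $[u_i,u_{i+1}]$ the function $\Psi$ takes every value in $[0,\theta i^{-3}]$. By Lemma~\ref{lem:formula}(b), $\Delta_f^*(C;j)\ge\theta i^{-3}/2$. If $u\ge u_{i+2}$, there is $v\in[u_i,u_{i+1}]$ with $\Psi(v)=\Psi(u)$, and $u-v\ge\kappa/(3i^2)$. The same lemma gives
\[
\Delta_f^*(C;j)-\Delta_f(C;j,u)\ge\frac{\kappa}{3i^2}\,\Delta_f^*(C;j)\ge\frac{\kappa\theta}{6N^{40}}>\eta_\mu
\]
for large $n$. Thus every $u$ as in (B) satisfies $\iota(u)\le i+2$, and (B) holds with $\delta_\mu:=2N^{-8}$.

The cost is $O(N\cdot N^2\cdot N^{-8}\cdot N^4)=O(1/N)$. Proposition~\ref{prop:criterion} with $F=f$ now gives the theorem.
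\end{proof}

In this proof the margins are negative powers of $N$ at all levels, and this is why $k$ must exceed a power of $N$. For arbitrary leaf sizes we need estimates that depend on the level alone.

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

Let $\mathcal F$ be the set of functions $F_{g,\Psi}$ for which $g$ and $\Psi$ are smooth and, for some $z<\kappa$, $\Psi(u,y)=0$ whenever $u\ge z$. All of them are continuous, and $\psi\in\mathcal F$. The main step is to show that every member of $\mathcal F$ is close to a decoy, uniformly in $N$.

\begin{Prop}\label{prop:step}
Let $f_0\in\mathcal F$ and $\theta>0$. There is $\mu_*=\mu_*(f_0,\theta)$ such that, whenever $N\ge\mu_0\ge\mu_*$, there are an $(N,\mu_0)$-decoy $F$ of cost at most $\theta$ and a function $f_1\in\mathcal F$ with
\[
\|F-f_0\|_\infty\le\theta,\qquad\|f_1-f_0\|_\infty\le\theta,\qquad\|f_1-F\|_1\le2^{-N-2}.
\]
\end{Prop}

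We use three properties of the sequences $s_i$.
\begin{enumerate}
\item[(S1)] The function $s_i$ changes sign exactly at the odd multiples of $2^{-i-1}$.
\item[(S2)] The walk $S_i(u):=\int_0^us_i$ has period $2^{1-i}$, vanishes on $2^{-i}\Z$, and satisfies $|S_i|\le2^{-i-1}$.
\item[(S3)] If $D$ is a dyadic interval of length $2^{-i}$, then $\langle s_i\rangle_D=\pm|D|$, and $\langle s_l\rangle_D=0$ for $l\ne i$.
\end{enumerate}
The first two are immediate. For the third, $s_l$ is constant inside $D$ if $l<i$, and has integral zero over each half of $D$ if $l>i$.

Write $f_0=F_{g_0,\Psi_0}$, and choose dyadic rationals $0<z<z'<\kappa$ such that $\Psi_0(u,y)=0$ for $u\ge z$. Until the end of the proof of Proposition~\ref{prop:step}, $\mu_0$ is taken larger than a threshold that depends on $f_0$, $z$, $z'$ and $\theta$, but not on $N$. Let $q_0:=\lfloor\mu_0/80\rfloor$; we may assume that $z,z'\in2^{-q_0}\Z$. Define
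\begin{align*}
g_1(y)&:=\sum_{\nu=\lfloor\mu_0/2\rfloor}^N\nu^{-2}s_{N-\nu}(y),\\
\Psi_1(u,y)&:=\ind_{[z,z']}(u)\sum_{q\ge q_0}q^{-2}S_q(u)\,s_{N-40q}(y).
\end{align*}
By (S2), $\Psi_1$ is Lipschitz in $u$, and $\partial_u\Psi_1=\ind_{[z,z']}\mathfrak X$ with $\mathfrak X$ as in \eqref{eq:field}. Put $g:=g_0+g_1$, $\Psi:=\Psi_0+\Psi_1$ and $F:=F_{g,\Psi}$. Let $\rho$ be $0$ on $[0,z]$, $1$ on $[z',1]$, and linear in between.

We first consider the last direction.

\begin{Lem}\label{lem:A}
Property (A) holds with $\gamma_\mu:=\mu^{-6}$.
\end{Lem}

\begin{proof}
Let $C$ be admissible, of level $\mu\ge\mu_0$, and let $\nu:=\mu-\lceil3\log_2\mu\rceil\ge\mu/2$. Then $J$ contains a dyadic interval $D$ of length $2^{\nu-N}$, and
\[
\frac{|J|}{2\mu^3}\le|D|\le\frac1{\mu^3}.
\]
The function $m$ of Lemma~\ref{lem:formula}(a) has the form $m_0+\sum_ic_is_i$ with $\sum_i|c_i|<\infty$. Here $m_0$ comes from $g_0$ and $\Psi_0$, and it is Lipschitz with a constant $L$ that depends only on these functions. By (S2), $\Psi_1$ contributes at most $d\,2^{-\nu/40}$ to the coefficient of $s_{N-\nu}$. So
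\[
c_{N-\nu}\ge\nu^{-2}-d\,2^{-\nu/40}\ge\tfrac12\mu^{-2}.
\]
By (S3),
\[
|\langle m\rangle_D|\ge\frac{|D|}{2\mu^2}-\frac{L|D|^2}4\ge\frac{|D|}{4\mu^2}.
\]
Hence $\Delta_F^*(C;d)\ge\mu^{-5}/16\ge2\mu^{-6}$.
\end{proof}

The coupling of the two run lengths is used in the second estimate.

\begin{Lem}\label{lem:B}
Property (B) holds with $\delta_\mu:=12\cdot2^{-\mu/80}/(z'-z)$.
\end{Lem}

\begin{proof}
Let $C$ be admissible, of level $\mu\ge\mu_0$, and fix $j<d$. Let $\beta_q$ be the mean of $s_{N-40q}$ over $J$. For $u\ge z$,
\begin{equation}\label{eq:PsiJ}
\Psi_J(u)=\ind_{[z,z']}(u)\sum_{q\ge q_0}q^{-2}\beta_qS_q(u).
\end{equation}
Put $p:=\lfloor\mu/80\rfloor\ge q_0$ and $\ell:=2^{1-p}$, so that $2^{-\mu/80}\le\ell\le4\cdot2^{-\mu/80}$. Put also
\[
\alpha:=\max\{\alpha_j,z\},\qquad V:=[\alpha+\ell,\alpha+2\ell].
\]
Admissibility gives $\alpha\le(z+z')/2$, so $V\subset[z,z']$.

We first show that the terms with long runs in $u$ are negligible. By (S2), $|\beta_q|\le2^{40q-N}/|J|\le2^{40q-\mu+1}$, which is at most $2^{-\mu/2}$ for $q<p$. Let $P$ be the part of \eqref{eq:PsiJ} with $q\ge p$. Then
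\begin{equation}\label{eq:P}
|\Psi_J(u)-P(u)|\le\tfrac12\,2^{-\mu/2}\quad\text{for all }u\ge z.
\end{equation}
The function $P$ is $\ell$-periodic on $[z,z']$. It vanishes at the multiples of $2^{-p}$ and on $[z',1]$. Hence every value that $P$ takes on $[z,1]$ is also taken on $V$.

Next we show that some term is fully visible. Let $q_*:=\lfloor\mu/40\rfloor+1$ and $i:=N-40q_*$. Then $|J|\le2^{-i-1}$, so the interior of $J$ contains at most one multiple of $2^{-i-1}$. By (S1), $s_i$ changes sign only at odd multiples of $2^{-i-1}$, and $s_{i-40}$ only at even ones. One of the two is therefore constant inside $J$. So $|\beta_q|=1$ for some $q\in\{q_*,q_*+1\}$.

The interval $V$ contains a dyadic interval $D$ of length $2^{-q}$. By \eqref{eq:PsiJ} and (S3),
\[
q^{-2}2^{-q}=|\langle\Psi_J'\rangle_D|\le4\sup_{v\in V}|\Psi_J(v)-\Psi_J(\alpha_j)|.
\]
Since $w\ge1$ on $V$ and $q\le\mu/40+2$, Lemma~\ref{lem:formula}(b) yields
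\begin{equation}\label{eq:visible}
\Delta_F^*(C;j)\ge q^{-2}2^{-q-2}\ge2^{-\mu/20}.
\end{equation}

Now let $u\ge\alpha+3\ell$, and choose $v\in V$ with $P(v)=P(u)$. Then $u-v\ge\ell$ and $w(u)\le\ell^{-1/2}$. By \eqref{eq:P} and Lemma~\ref{lem:formula}(b),
\[
\Delta_F(C;j,u)\le\Big(|\Psi_J(v)-\Psi_J(\alpha_j)|+2^{-\mu/2}\Big)w(u)\le(1-\ell)\Delta_F^*(C;j)+2^{-\mu/2}\ell^{-1/2}.
\]
Together with \eqref{eq:visible}, this gives
\[
\Delta_F^*(C;j)-\Delta_F(C;j,u)\ge2^{-\mu/16}-2^{-\mu/3}>2^{-\mu/12}=\eta_\mu.
\]
Hence every $u$ as in (B) satisfies $u<\alpha+3\ell$. Since $\rho(\alpha)=\rho(\alpha_j)$, we obtain $\rho(u)\le\rho(\alpha_j)+3\ell/(z'-z)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
For large $\mu_0$ we have $\mu^{-6}\ge\eta_\mu$ whenever $\mu\ge\mu_0$. By Lemmas~\ref{lem:A} and~\ref{lem:B}, $F$ is an $(N,\mu_0)$-decoy of cost at most
\[
\frac{12}{z'-z}\sum_{\mu\ge\mu_0}\mu^{14}2^{-\mu/80}.
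\]
Moreover,
\[
\|F-f_0\|_\infty\le\|g_1\|_\infty+d\big(\|\Psi_1\|_\infty+\|\partial_u\Psi_1\|_\infty\big)\le\sum_{\nu\ge\lfloor\mu_0/2\rfloor}\nu^{-2}+2d\sum_{q\ge q_0}q^{-2}.
\]
Both bounds are independent of $N$, and both are at most $\theta$ when $\mu_0$ is large.

The formulas for $g_1$ and $\Psi_1$ define functions on $\R$ and $\R^2$. Let $\tilde g_1$ and $\tilde\Psi_1$ be their convolutions with smooth probability densities supported near the origin, and put $f_1:=F_{g_0+\tilde g_1,\Psi_0+\tilde\Psi_1}$. Convolution does not increase the three sup norms above, so $\|f_1-f_0\|_\infty\le\theta$. For small supports we have $f_1\in\mathcal F$, because $z'<\kappa$. Finally, $f_1\to F$ in $L^1$ as the supports shrink.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We construct functions $f_l\in\mathcal F$, decoys $F_l$ and sample sizes $n_1<n_2<\cdots$ by induction, starting from $f_0:=\psi$. At step $l\ge1$, put
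\[
\theta_l:=\frac{\varepsilon\,2^{-l}}{\max\{1,a_{n_1},\dots,a_{n_{l-1}}\}}.
\]
Since $k_n\to\infty$, we can choose $n_l$, larger than the previous sample sizes, with $\lfloor\frac12\log_2k_{n_l}\rfloor\ge\mu_*(f_{l-1},\theta_l)$. Apply Proposition~\ref{prop:step} to $f_{l-1}$ and $\theta_l$, with the values of $N$ and $\mu_0$ that belong to $n_l$. This gives a decoy $F_l$ of cost at most $\theta_l$ and a function $f_l\in\mathcal F$. Both are uniformly within $\theta_l$ of $f_{l-1}$, and $\|f_l-F_l\|_1\le1/(2a_{n_l})$.

Since $\sum_l\theta_l\le\varepsilon$, the functions $f_l$ converge uniformly to a continuous function $f$. We have $\|f-\psi\|_\infty\le\varepsilon$, and $\|F_l-\psi\|_\infty\le\varepsilon$ for every $l$. Furthermore,
\[
\|f-F_l\|_1\le\frac1{2a_{n_l}}+\sum_{i>l}\theta_i\le\frac1{a_{n_l}}.
\]
The construction uses only $\psi$, $\kappa$, $\varepsilon$ and the sequences $(a_n)$ and $(k_n)$. For every noise and every forest as in the theorem, Proposition~\ref{prop:criterion} gives
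\[
\E\big|\hat f_{n_l}(X)-f(X)\big|\ge\|\psi\|_1-2\varepsilon-K\big(\theta_l+k_{n_l}^{-1/50}\big).
\]
The last term tends to zero as $l\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} Biau, G., Devroye, L. and Lugosi, G. (2008). Consistency of random forests and other averaging classifiers. \emph{J. Mach. Learn. Res.} 9, 2015--2033.

\bibitem{BS} Biau, G. and Scornet, E. (2016). A random forest guided tour. \emph{TEST} 25, 197--227.

\bibitem{BHMM} Blum, R., Hiabu, M., Mammen, E. and Meyer, J.~T. Consistency of random forest type algorithms under a probabilistic impurity decrease condition. Preprint.

\bibitem{Breiman} Breiman, L. (2001). Random forests. \emph{Mach. Learn.} 45, 5--32.

\bibitem{CART} Breiman, L., Friedman, J.~H., Olshen, R.~A. and Stone, C.~J. (1984). \emph{Classification and Regression Trees}. Wadsworth.

\bibitem{CKT} Cattaneo, M.~D., Klusowski, J.~M. and Tian, P.~M. (2022). On the pointwise behavior of recursive partitioning and its implications for heterogeneous causal effect estimation. Preprint.

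\bibitem{CVFL} Chi, C.-M., Vossler, P., Fan, Y. and Lv, J. (2022). Asymptotic properties of high-dimensional random forests. \emph{Ann. Statist.} 50, 3415--3438.

\bibitem{EM} Elie-Dit-Cosaque, K. and Maume-Deschamps, V. (2022). Random forest estimation of conditional distribution functions and conditional quantiles. \emph{Electron. J. Stat.} 16, 6553--6583.

\bibitem{Enriquez} Enriquez, N. (2004). A simple construction of the fractional Brownian motion. \emph{Stochastic Process. Appl.} 109, 203--223.

\bibitem{Ishwaran} Ishwaran, H. (2015). The effect of splitting on random forests. \emph{Mach. Learn.} 99, 75--118.

\bibitem{Klusowski} Klusowski, J.~M. (2019). Analyzing CART. Preprint.

\bibitem{KT} Klusowski, J.~M. and Tian, P.~M. (2024). Large scale prediction with decision trees. \emph{J. Amer. Statist. Assoc.} 119, 525--537.

\bibitem{MW} Mazumder, R. and Wang, H. (2023). On the convergence of CART under sufficient impurity decrease condition. \emph{Adv. Neural Inf. Process. Syst.} 36.

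\bibitem{Meinshausen} Meinshausen, N. (2006). Quantile regression forests. \emph{J. Mach. Learn. Res.} 7, 983--999.

\bibitem{SBV} Scornet, E., Biau, G. and Vert, J.-P. (2015). Consistency of random forests. \emph{Ann. Statist.} 43, 1716--1741.

\bibitem{SW} Shen, Y. and Wang, Y. (2020). Operator-scaling Gaussian random fields via aggregation. \emph{Bernoulli} 26, 500--530. arXiv:1712.08058.

\bibitem{TKB} Tan, Y.~S., Klusowski, J.~M. and Balasubramanian, K. (2024). Statistical-computational trade-offs for recursive adaptive partitioning estimators. Preprint.

\bibitem{TGL} Tang, C., Garreau, D. and von Luxburg, U. (2018). When do random forests fail? \emph{Adv. Neural Inf. Process. Syst.} 31.

\bibitem{VW} van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem{WA} Wager, S. and Athey, S. (2018). Estimation and inference of heterogeneous treatment effects using random forests. \emph{J. Amer. Statist. Assoc.} 113, 1228--1242.

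\end{thebibliography}

\end{document}
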